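\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=3.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\bbx}{\boldsymbol{X}}
\newcommand{\bby}{\boldsymbol{Y}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\cy}{\mathcal{Y}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\tv}{\rho_{\mathrm{TV}}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\Inf}{\mathrm{I}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

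\begin{document}

\title[Polynomial bounds for spreadable arrays]{Polynomial bounds for the distributional decomposition of finite spreadable random arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dodos, Tyros and Valettas proved that the $k$-point subarrays of an approximately spreadable, $d$-dimensional random array on $n$ points, with entries in a set of size $m$, are $\ee$-close in total variation to a mixture of distributions of Fremlin--Talagrand type. Their theorem requires both $n$ and the reciprocal of the spreadability parameter to exceed a tower of exponentials of height $2d$.

We show that, in every fixed dimension, it suffices that $n$ be polynomial in $k$, $1/\ee$ and $\log m$, and that polynomial growth in each of these three quantities is necessary. The spreadability parameter may be as large as $\ee/(48dk^d)$, independently of $m$, and the components of the mixture can be defined on a sample space with $\lceil k^2/\ee\rceil$ points.
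\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

\subsection{Overview}

A \emph{$d$-dimensional random array} on a set $I\subseteq\nn=\{1,2,\dots\}$ is a family of random variables $\bbx=\langle X_s:s\in\binom{I}{d}\rangle$. When $I$ is infinite and the law of $\bbx$ is sufficiently symmetric, its structure is described by the representation theorems of Aldous \cite{Ald81}, Hoover \cite{Hoo79}, Fremlin and Talagrand \cite{FT85}, and Kallenberg \cite{Kal92}. When $I$ is finite, such representations hold only approximately, and one asks how large $I$ must be for a given accuracy.

For exchangeable arrays, good bounds follow by comparing sampling with and without replacement; see Diaconis and Freedman \cite{DF80} for sequences, and Volfovsky and Airoldi \cite{VA14} for arrays. That method does not apply to spreadable arrays, whose symmetries respect the order of the indices. The first effective theorem for spreadable arrays of arbitrary dimension is due to Dodos, Tyros and Valettas \cite{DTV21}, and its bounds are of tower type. In this paper we replace them by polynomial bounds.

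\subsection{Approximate spreadability}

We write $[n]=\{1,\dots,n\}$, and we list the elements of a $d$-element set $s\subseteq\nn$ as $s_1<\dots<s_d$. Logarithms are natural unless a base is shown, and $\tv(P,Q)=\sup_A|P(A)-Q(A)|$. If $\bbx$ takes values in $\cx$ and $L\subseteq I$ has $k$ elements, then we regard the subarray $\bbx_L=\langle X_s:s\in\binom{L}{d}\rangle$ as a random element of $\cx^{\binom{[k]}{d}}$, via the increasing enumeration of $L$. Its law is denoted by $P_L$.

\begin{defn}[{\cite[Definition 1.2]{DTV21}}]
For $\eta\ge0$, the array $\bbx$ is \emph{$\eta$-spreadable} if\, $\tv(P_L,P_{L'})\le\eta$ whenever $L,L'\subseteq I$ are finite and $|L|=|L'|\ge d$. It is \emph{spreadable} if it is $0$-spreadable.
\end{defn}

\subsection{The distributional decomposition}

\subsubsection{\!\!}

Let $\cx$, $J$ and $\Omega$ be nonempty finite sets, and let $\langle\lambda_j:j\in J\rangle$ be convex coefficients. For each $j\in J$, let $\mu_j$ be a probability measure on $\Omega$, and let $\langle h^a_j:a\in\cx\rangle$ be functions from $\Omega^d$ to $[0,1]$ with $\sum_a h^a_j=1$. For $k\ge d$ these data define a probability measure $Q$ on $\cx^{\binom{[k]}{d}}$ by
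\begin{equation}\label{e:mix}
Q\big(\{(a_s)_s\}\big)=\sum_{j\in J}\lambda_j\int_{\Omega^k}\prod_{s\in\binom{[k]}{d}}h^{a_s}_j(\omega_{s_1},\dots,\omega_{s_d})\,d\mu_j^{\otimes k}(\omega).
\end{equation}
As $k$ varies, these measures are the laws of the finite subarrays of a spreadable array on~$\nn$.

The main result of \cite{DTV21}, Theorem 1.4 of that paper, is as follows. Let $|\cx|=m\ge2$ and $0<\ee\le1$, and put
\begin{equation}\label{e:old}
C=\exp^{(2d)}\big(2^8m^{7k^d}\ee^{-2}\big),
\end{equation}
where $\exp^{(2d)}$ is the exponential function iterated $2d$ times. If $n\ge C$ and $\bbx$ is an $\cx$-valued, $(1/C)$-spreadable, $d$-dimensional array on $[n]$, then some $Q$ of the form \eqref{e:mix} with $|J|,|\Omega|\le C$ satisfies $\tv(P_L,Q)\le\ee$ for all $L\in\binom{[n]}{k}$. In \cite[Remark 4.4]{DTV21} it is asked whether the tower can be reduced to a single or a double exponential. We know of no later improvement for $d\ge2$.

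\subsubsection{\!\!}

Our main result is the following.

\begin{thm}[Decomposition with polynomial bounds]\label{t:main}
Let $d,m,k$ be positive integers with $m\ge2$ and $k\ge d$, let $0<\ee\le1$, and put
\begin{equation}\label{e:new}
n_0\coloneqq\Big(\frac{2^{16}\,k^{5d}\log m}{\ee^3}\Big)^{2\,(d+1)!}
\qquad\text{and}\qquad
\eta_0\coloneqq\frac{\ee}{48\,d\,k^d}.
\end{equation}
Suppose that $n\ge n_0$, that $|\cx|=m$, and that $\bbx$ is an $\cx$-valued, $\eta_0$-spreadable, $d$-dimensional random array on $[n]$. Then there is a measure $Q$ of the form \eqref{e:mix}, with
\[ |\Omega|=\lceil k^2/\ee\rceil\qquad\text{and}\qquad |J|\le m^{\binom{k}{d}}, \]
such that $\tv(P_L,Q)\le\ee$ for every $L\in\binom{[n]}{k}$. Moreover, every $\mu_j$ is the uniform measure on~$\Omega$, and every $h^a_j$ is $\{0,1\}$-valued.
\end{thm}

Since $(d+1)!\le2k^d$, we have $\log n_0\le 84\,mk^{2d}/\ee$. In particular, the theorem of \cite{DTV21} remains true, in all dimensions, with $\exp^{(2d)}$ replaced by $\exp$ in \eqref{e:old}.

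The first part of the next corollary is the corresponding improvement of \cite[Theorem~1.5]{DTV21}. The second part expresses Theorem \ref{t:main} as a rate of convergence.

\begin{cor}\label{c:main}
Let $n\ge k\ge d\ge 1$, let $|\cx|=m\ge2$, and let $\bbx$ be an $\cx$-valued, $d$-dimensional random array on $[n]$. For a Borel function $f\colon[0,1]^{d+1}\to\cx$, let $Q_f$ be the law of $\langle f(\xi_0,\xi_{s_1},\dots,\xi_{s_d}):s\in\binom{[k]}{d}\rangle$, where $\xi_0,\dots,\xi_k$ are independent and uniform on $[0,1]$.
\begin{enumerate}
\item[(i)] Under the hypotheses of Theorem \ref{t:main}, there is $f$ such that $\tv(P_L,Q_f)\le\ee$ for all $L\in\binom{[n]}{k}$.
\item[(ii)] Put $\alpha\coloneqq1/(18\,(d+1)!)$. If $\bbx$ is spreadable, $k^d\le n^\alpha$ and $m\le\exp(n^\alpha)$, then there is $f$ such that $\tv(P_L,Q_f)\le64\,n^{-\alpha}$ for all $L\in\binom{[n]}{k}$.
\end{enumerate}
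\end{cor}

By comparison, \eqref{e:old} applies only when $k^d\log m$ is smaller than the $(2d+1)$-fold iterated logarithm of $n$.

\subsection{Lower bounds}

Polynomial dependence cannot be avoided, even for exactly spreadable arrays and with no restriction on $J$ and $\Omega$.

\begin{prop}\label{p:lower}
Let $d\ge1$, $n\ge k\ge d+1$ and $|\cx|=m\ge4$. There is an $\cx$-valued, spreadable, $d$-dimensional random array $\bbx$ on $[n]$ with the following property. If $Q$ is the law of the $k$-point subarrays of an $\cx$-valued, spreadable, $d$-dimensional array on $\nn$, then
\[ \tv(P_{[k]},Q)\ge\frac1{11}\min\bigg\{1,\ \frac1n\sqrt{\binom{k-2}{d-1}\lfloor\log_4m\rfloor}\,\bigg\}. \]
\end{prop}

Let $n_*=n_*(d,m,k,\ee)$ be the least integer $n_*\ge k$ that can replace $n_0$ in Theorem \ref{t:main}. For $m\ge4$, $k\ge d+1$ and $\ee<1/11$, the two results give
\[ \max\bigg\{k,\ \frac1{11\ee}\sqrt{\binom{k-2}{d-1}\lfloor\log_4m\rfloor}\,\bigg\}\le n_*\le\lceil n_0\rceil. \]
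In this range, therefore,
\begin{equation}\label{e:theta}
n_*=\Big(\frac{k\log m}{\ee}\Big)^{\Theta_d(1)}.
\end{equation}

\begin{rem}
We do not determine the exponent in \eqref{e:theta}. For $k=2d$ and fixed $m,\ee$ as above, our upper bound is $\exp(\exp(O(d\log d)))$ and our lower bound is exponential in $d$. Whether a bound for $n_*$ that is singly exponential in $d$ holds remains open.
\end{rem}

\begin{rem}
Unlike the other parameters, $|J|$ cannot be polylogarithmic in $m$. Let $k\ge2d$, and let all entries of $\bbx$ equal one uniformly random element of $\cx$. In the $j$-th component of \eqref{e:mix}, two entries with disjoint index sets are independent with a common law $p_j$. Form a set $\mathcal{S}$ by choosing a most likely value of each $p_j$. The event that the two entries agree and lie outside $\mathcal{S}$ has probability at least $1-|J|/m$ under $P_{[k]}$, and at most $1/4$ under $Q$. Hence $|J|\ge(3/4-\ee)m$.
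\end{rem}

\subsection{Outline of the proof/Relation to earlier work}

\subsubsection{\!\!}

As in \cite{DTV21}, we argue by induction on the dimension. The index set is cut into blocks, and each entry is predicted from a $(d-1)$-dimensional array that records what $\bbx$ does on unions of blocks. The use of the lexicographic order to keep the predictor $(d-1)$-dimensional is also taken from that paper; see \cite[Fact 2.6]{DTV21}. There the predictor is found by an energy increment argument in which every round multiplies the length of the blocks by $k$. The blocks are therefore exponentially long, and the induction produces a tower.

Our predictor, which is constructed in Section \ref{sec3}, involves no iteration. It rests on two observations.

First, suppose that each of the $d$ points of $s$ is replaced by $K$ copies. Then $X_s$ becomes a box of $K^d$ entries, while a random variable that ignores one point of $s$ acquires only $K^{d-1}$ versions. By the chain rule, a typical entry of the box is nearly independent of such variables once we condition on the entries that follow it lexicographically.

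Second, we let each $s$ choose at random the part of the blocks from which its copies are taken. With high probability, different sets $s$ then use disjoint auxiliary points. The first observation now applies to the \emph{predicted} values of the other entries. Each of these has entropy at most $\log m$, however much data was used to compute it. Consequently, $K$ can be taken linear in $\log m$.

\subsubsection{\!\!}

The entropy count needs the copies of a point to be adjacent to it, whereas the predictor needs them elsewhere. We move them with the exchange lemma of Section \ref{sec2}. For infinite spreadable arrays, the exact form of this lemma follows from the theorem of Ryll-Nardzewski \cite{RN57}; exchanges of vertices in that setting also appear in \cite[Section 2]{LL26}. Obtaining approximate conditional independence from the chain rule and Pinsker's inequality is a known method; see Raghavendra and Tan \cite{RT12} and, for de Finetti theorems for sequences, Brand\~ao and Harrow \cite{BH12} and Berta, Gavalakis and Kontoyiannis \cite{BGK23}.

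Section \ref{sec4} contains the induction, followed by a sampling argument in the style of \cite{DF80} that produces the set $\Omega$. Proposition \ref{p:lower} is proved in Section \ref{sec5}. No result of \cite{DTV21} is used in the proofs.


\section{Exchanging adjacent intervals}\label{sec2}

The aim of this section is Lemma \ref{l:swap}. It says that two adjacent intervals of indices can be exchanged at a small cost, provided that no observed entry involves both of them.

\subsection{Total variation and entropy}

We write $U\approx_\delta U'$ if the laws of $U$ and $U'$ are at total variation distance at most $\delta$. A \emph{kernel} $\Pi$ assigns a probability measure $\Pi_w$ on a finite set to each point $w$ of another finite set. For a random variable $W$, we denote by $\Pi[W]$ a sample from $\Pi_W$ drawn with fresh independent randomness. We shall use freely that $\tv$ is jointly convex, and that it does not increase when the same kernel is applied to both of its arguments.

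For finite-valued random variables, $\Ent$ denotes entropy and $\Inf$ denotes mutual information. We need the following standard facts (see \cite{CT06}). We have $\Inf(U;E)\le\Ent(E)\le\log r$ if $E$ takes at most $r$ values. The quantity $\Inf(U;E\,|\,W)$ does not increase when $E$ is replaced by a function of $E$. The chain rule states that
\[ \Inf(U_1,\dots,U_T;E)=\sum_{t=1}^T\Inf(U_t;E\,|\,U_1,\dots,U_{t-1}). \]
Finally, Pinsker's inequality states that $2\tv(P,Q)^2$ is at most the relative entropy of $P$ with respect to $Q$. Conditional laws are defined arbitrarily at values of probability zero.

\begin{lem}[Resampling]\label{l:resample}
Let $U,E,W$ be finite-valued random variables, and put $\delta\coloneqq\sqrt{\Inf(U;E\,|\,W)/2}$.
\begin{enumerate}
\item[(i)] If\, $\Pi$ is the conditional law of $U$ given $W$, then $(U,E)\approx_\delta(\Pi[W],E)$.
\item[(ii)] If\, $(U',W')\approx_\eta(U,W)$ and $\Pi'$ is the conditional law of $U'$ given $W'$, then $(U,E)\approx_{\delta+2\eta}(\Pi'[W],E)$.
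\end{enumerate}
\end{lem}

\begin{proof}
The relative entropy of the law of $(U,E,W)$ with respect to that of $(\Pi[W],E,W)$ is $\Inf(U;E\,|\,W)$, so (i) follows from Pinsker's inequality. For (ii), note that
\[ (\Pi[W],W)\approx_0(U,W)\approx_\eta(U',W')\approx_0(\Pi'[W'],W')\approx_\eta(\Pi'[W],W). \]
The distance between the first and the last pair equals $\ave[\tv(\Pi_W,\Pi'_W)]$, which is thus at most $2\eta$. Conditioning on $(E,W)$, we get $(\Pi[W],E)\approx_{2\eta}(\Pi'[W],E)$. Now apply (i).
\end{proof}

\subsection{The exchange lemma}

Let $\bbx$ be an $\eta$-spreadable, $d$-dimensional random array on $[n]$ with values in a finite set $\cx$, and let $h\ge\log|\cx|$. For a finite set $V$, a family $\cf\subseteq\binom{V}{d}$ and an injection $\phi\colon V\to[n]$, put
\[ \bbx(\cf,\phi)\coloneqq\langle X_{\phi(e)}:e\in\cf\rangle. \]
Each such injection induces a linear order on $V$. By $\eta$-spreadability,
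\begin{equation}\label{e:same}
\bbx(\cf,\phi)\approx_\eta\bbx(\cf,\phi')\quad\text{whenever $\phi$ and $\phi'$ induce the same order.}
\end{equation}

\begin{lem}[Exchange]\label{l:swap}
Let $\bbx,\eta,h$ be as above. Let $V$ be a finite linearly ordered set, divided into possibly empty intervals $C^-<A<B<C^+$. Let $\phi\colon V\to[n]$ induce this order, and let $\phi'\colon V\to[n]$ induce the order $C^-<B<A<C^+$, with the order inside each interval unchanged. Suppose that no member of $\cf\subseteq\binom{V}{d}$ meets both $A$ and $B$. If\, $T$ is a positive integer with $n\ge(T+1)|V|$, then
\[ \bbx(\cf,\phi)\approx_\sigma\bbx(\cf,\phi'),\qquad\text{where }\ \sigma\coloneqq4\eta+\sqrt{2|\cf|h/T}. \]
\end{lem}

\begin{proof}
Choose increasing maps $\psi_1,\dots,\psi_{T+1}\colon V\to[n]$ that agree on $C^-\cup C^+$ and satisfy $\psi_1(A\cup B)<\dots<\psi_{T+1}(A\cup B)$. Put $Z_t\coloneqq\bbx(\cf,\psi_t)$. By the chain rule,
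\[ \sum_{t=1}^T\Inf(Z_t;Z_{T+1}\,|\,Z_1,\dots,Z_{t-1})\le\Ent(Z_{T+1})\le|\cf|h. \]
Fix $t\in[T]$ for which the summand is at most $|\cf|h/T$. Let $W\coloneqq(Z_1,\dots,Z_{t-1})$, let $\Pi$ be the conditional law of $Z_t$ given $W$, and put $\delta\coloneqq\sqrt{|\cf|h/(2T)}$.

Moving $\psi_t(A\cup B)$ to $\psi_{T+1}(A\cup B)$ preserves the order of $\psi_1(V)\cup\dots\cup\psi_t(V)$. Hence $(W,Z_t)\approx_\eta(W,Z_{T+1})$ by \eqref{e:same}. Together with Lemma \ref{l:resample}(i), this gives
\[ (Z_t,Z_{T+1})\approx_\delta(\Pi[W],Z_{T+1})\approx_\eta(\Pi[W],Z_t). \]
Given $W$, the two coordinates of the last pair are independent and identically distributed. The law of that pair is therefore symmetric, and so
\begin{equation}\label{e:sym}
(Z_t,Z_{T+1})\approx_{2\delta+2\eta}(Z_{T+1},Z_t).
\end{equation}

For $z,z'\in\cx^\cf$, let $z*z'\in\cx^\cf$ agree with $z'$ on the members of $\cf$ that meet $B$, and with $z$ on the others. Since no member meets both $A$ and $B$, we have $Z_t*Z_{T+1}=\bbx(\cf,\chi)$, where $\chi$ equals $\psi_{T+1}$ on $B$ and $\psi_t$ elsewhere. Likewise $Z_{T+1}*Z_t=\bbx(\cf,\chi')$, where $\chi'$ equals $\psi_t$ on $B$ and $\psi_{T+1}$ elsewhere. The maps $\chi$ and $\chi'$ induce the same orders as $\phi$ and $\phi'$ respectively. The lemma follows from \eqref{e:sym} and two applications of \eqref{e:same}.
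\end{proof}


\section{Approximation by a random array of lower dimension}\label{sec3}

This section contains the main step of the argument. By a $0$-dimensional array we mean a single random variable $Y_\emptyset$, and we regard it as spreadable.

\begin{prop}\label{p:reduce}
Let $d,k,n,n',K,N,T$ be positive integers with $d\le k\le n'$. Put $q\coloneqq\binom{k}{d}$ and $b\coloneqq2KN+1$, and assume that
\begin{equation}\label{e:room}
n\ge b\cdot\max\{n'+1,\ (T+1)(k+1)\}.
\end{equation}
Let $\bbx$ be an $\eta$-spreadable, $d$-dimensional random array on $[n]$ with values in a finite set~$\cx$, and let $h\ge\log|\cx|$. Then there exist
\begin{enumerate}
\item[$\bullet$] a finite set $\cy$ with $\log|\cy|\le N(9K)^dh$,
\item[$\bullet$] a $\cy$-valued, $\eta$-spreadable, $(d-1)$-dimensional random array $\bby$ on $[n']$, and
\item[$\bullet$] a Borel function $\Phi\colon\cy^d\times[0,1]\to\cx$
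\end{enumerate}
with the following property. Let $\langle\xi_s:s\in\binom{[k]}{d}\rangle$ be uniform on $[0,1]$, independent of each other and of\, $\bby$. Then for every $L\in\binom{[n]}{k}$,
\begin{equation}\label{e:reduce}
\bbx_L\approx_\Delta\Big\langle\Phi\big(Y_{s\setminus\{s_1\}},\dots,Y_{s\setminus\{s_d\}},\xi_s\big):s\in\tbinom{[k]}{d}\Big\rangle,
\end{equation}
where
\begin{equation}\label{e:Delta}
\Delta\coloneqq q\bigg(12d\eta+\frac qN+\sqrt{\frac{qh}{K}}+d\sqrt{\frac{8qK^dh}{T}}\,\bigg).
\end{equation}
\end{prop}

The data of Proposition \ref{p:reduce} are fixed until the end of the section.

\subsection{The construction}

\subsubsection{The array $\bby$}

By \eqref{e:room}, we can choose intervals $D_1<\dots<D_{n'}<D_\infty$ of $[n]$, each of length $b$. We call them \emph{blocks}. Divide $D_i$ into $N$ intervals $S_{i,1}<\dots<S_{i,N}$ of length $2K$, called \emph{slots}, followed by one last point $c_i$. List the points of $S_{i,\nu}$ as
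\[ r_{i,\nu}(1)<\dots<r_{i,\nu}(K)<l_{i,\nu}(1)<\dots<l_{i,\nu}(K). \]
The points $l_{i,\nu}(\cdot)$ will serve as copies of $c_i$ lying to its left. The points $r_{i,\nu}(\cdot)$ will serve as copies of an earlier point $c_{i'}$ lying to its right. For $s\subseteq[n']$ put $c(s)\coloneqq\{c_i:i\in s\}$.

For $x\in\binom{[n']}{d-1}$ and $\nu\in[N]$, define
\[ \Gamma_{x,\nu}\coloneqq\bigcup_{i\in x\cup\{\infty\}}\big(S_{i,\nu}\cup\{c_i\}\big)
\qquad\text{and}\qquad
Y_x\coloneqq\big(\bbx_{\Gamma_{x,1}},\dots,\bbx_{\Gamma_{x,N}}\big). \]
We have $|\Gamma_{x,\nu}|=d(2K+1)$ and $\binom{d(2K+1)}{d}\le(\mathrm{e}(2K+1))^d\le(9K)^d$. So all the $Y_x$ take values in one set $\cy$ with $\log|\cy|\le N(9K)^dh$. For $I\subseteq[n']$, the subarray $\bby_I$ is a function of the subarray of $\bbx$ on $\bigcup_{i\in I\cup\{\infty\}}D_i$, and this function depends only on $|I|$. Hence $\bby$ is $\eta$-spreadable.

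\subsubsection{Boxes}

Let $s\in\binom{[k]}{d}$, $\nu\in[N]$ and $u\in[K]^d$, and put $s_{d+1}\coloneqq\infty$. For $a\in[d]$ and $w\in[K]$ define
\begin{equation}\label{e:p}
p_a(w)=p^{s,\nu,u}_a(w)\coloneqq
\begin{cases}
l_{s_a,\nu}(w)&\text{if }w<u_a,\\
c_{s_a}&\text{if }w=u_a,\\
r_{s_{a+1},\nu}(w)&\text{if }w>u_a.
\end{cases}
\end{equation}
The layout of the blocks gives
\begin{equation}\label{e:incr}
p_1(1)<\dots<p_1(K)<p_2(1)<\dots<p_2(K)<\dots<p_d(1)<\dots<p_d(K).
\end{equation}
For $v\in[K]^d$ put
\[ e_{s,\nu,u}(v)\coloneqq\{p_1(v_1),\dots,p_d(v_d)\}. \]
These $K^d$ sets form a box in which $c(s)$ occupies position $u$. We write $v\succ u$ if $v\ne u$ and $v_a>u_a$ at the first coordinate $a$ where they differ, and we define
\[ W_{s,\nu,u}\coloneqq\langle X_{e_{s,\nu,u}(v)}:v\succ u\rangle. \]

\begin{fact}\label{f:local}
The random variable $W_{s,\nu,u}$ is a function of $(Y_{s\setminus\{s_1\}},\dots,Y_{s\setminus\{s_d\}})$, and this function depends only on $\nu$ and $u$.
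\end{fact}

\begin{proof}
Let $v\succ u$, and let $a$ be the first coordinate where they differ. For $j<a$ we have $p_j(v_j)=c_{s_j}$. Since $v_a>u_a$, we have $p_a(v_a)\in S_{s_{a+1},\nu}$. For $j>a$ we have $p_j(v_j)\in S_{s_j,\nu}\cup\{c_{s_j}\}\cup S_{s_{j+1},\nu}$. Thus $e_{s,\nu,u}(v)\subseteq\Gamma_{s\setminus\{s_a\},\nu}$. By \eqref{e:p}, the positions of its points in the increasing enumeration of $\Gamma_{s\setminus\{s_a\},\nu}$ depend only on $u$ and $v$.
\end{proof}

\subsubsection{The function $\Phi$}

For $v\in[K]^d$ put $e_0(v)\coloneqq\{(a-1)K+v_a:a\in[d]\}\subseteq[n]$. For $u\in[K]^d$, let $\Pi^u$ be the conditional law of $X_{e_0(u)}$ given $\langle X_{e_0(v)}:v\succ u\rangle$. Choose a Borel function $G_u$ such that $G_u(w,\theta)$ has law $\Pi^u_w$ when $\theta$ is uniform on $[0,1]$.

We may take the variables $\xi_s$ to be independent of $\bbx$. By one fixed Borel map, convert each $\xi_s$ into a triple $(\nu_s,u_s,\theta_s)$ that is uniform on $[N]\times[K]^d\times[0,1]$, and put
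\begin{equation}\label{e:pred}
\widetilde X_s\coloneqq G_{u_s}\big(W_{s,\nu_s,u_s},\theta_s\big).
\end{equation}
By Fact \ref{f:local}, there is a Borel function $\Phi$, the same for all $s$, such that
\[ \widetilde X_s=\Phi(Y_{s\setminus\{s_1\}},\dots,Y_{s\setminus\{s_d\}},\xi_s). \]

\subsection{Replacing one entry}

In the next lemma, $E_t$ should be thought of as either the true or the predicted value of the entry indexed by $t$.

\begin{lem}[Replacement]\label{l:replace}
Fix $s\in\binom{[k]}{d}$ and $\nu\in[N]$, and put
\[ O\coloneqq\bigcup_{i\in[k]\cup\{\infty\}}(D_i\setminus S_{i,\nu}). \]
For each $t\in\binom{[k]}{d}\setminus\{s\}$, let $\cf_t\subseteq\binom{O}{d}$ be a family of at most $K^d$ sets, all disjoint from $c(s\setminus t)$, and let $\Psi_t\colon\cx^{\cf_t}\to\cx$ be a function. Put $E_t\coloneqq\Psi_t(\langle X_e:e\in\cf_t\rangle)$ and $E\coloneqq\langle E_t:t\ne s\rangle$. For $u\in[K]^d$, let $\rho_u$ be the total variation distance between the laws of $(X_{c(s)},E)$ and $(\Pi^u[W_{s,\nu,u}],E)$. Then
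\begin{equation}\label{e:replace}
\frac1{K^d}\sum_{u\in[K]^d}\rho_u\le(8d+3)\eta+\sqrt{\frac{qh}{K}}+d\sqrt{\frac{8qK^dh}{T}}.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: a model in which the copies are adjacent.}
In the ordered set $O$, replace each point $c_{s_a}$ by $K$ consecutive points $\beta_a(1)<\dots<\beta_a(K)$. The resulting ordered set has $(k+1)(b-2K)+d(K-1)\le(k+1)b$ elements, so we may identify it with an initial segment of $[n]$. For $u\in[K]^d$, let $\psi_u\colon O\to[n]$ send each $c_{s_a}$ to $\beta_a(u_a)$, and every other point of $O$ to its place in this segment. The maps $\psi_u$ are increasing, and they agree outside $c(s)$. Define
\[ U_u\coloneqq X_{\{\beta_1(u_1),\dots,\beta_d(u_d)\}},\qquad
E^u_t\coloneqq\Psi_t\big(\bbx(\cf_t,\psi_u)\big), \]
and put $E^u\coloneqq\langle E^u_t:t\ne s\rangle$ and $U_{\succ u}\coloneqq\langle U_v:v\succ u\rangle$. By \eqref{e:same},
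\begin{equation}\label{e:step1}
(X_{c(s)},E)\approx_\eta(U_u,E^u).
\end{equation}

\smallskip
\emph{Step 2: the entropy count.}
For each $t\ne s$ there is $a\in[d]$ with $s_a\notin t$. No member of $\cf_t$ contains $c_{s_a}$, so the random variable $E^u_t$ does not change when $u_a$ changes. Therefore the family $\boldsymbol{E}\coloneqq\langle E^u:u\in[K]^d\rangle$ is determined by at most $qK^{d-1}$ random variables with values in $\cx$, and $\Ent(\boldsymbol{E})\le qK^{d-1}h$. The chain rule, applied in decreasing lexicographic order, gives
\[ \sum_u\Inf(U_u;E^u\,|\,U_{\succ u})\le\sum_u\Inf(U_u;\boldsymbol{E}\,|\,U_{\succ u})
=\Inf\big(\langle U_u:u\in[K]^d\rangle;\boldsymbol{E}\big)\le qK^{d-1}h. \]
Put $\delta_u\coloneqq\sqrt{\Inf(U_u;E^u\,|\,U_{\succ u})/2}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:avg}
\frac1{K^d}\sum_u\delta_u\le\sqrt{qh/K}.
\end{equation}
By \eqref{e:same}, we have $\langle U_v:v\in[K]^d\rangle\approx_\eta\langle X_{e_0(v)}:v\in[K]^d\rangle$. Hence Lemma \ref{l:resample}(ii) yields
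\begin{equation}\label{e:step2}
(U_u,E^u)\approx_{\delta_u+2\eta}(\Pi^u[U_{\succ u}],E^u).
\end{equation}

\smallskip
\emph{Step 3: moving the copies.}
Fix $u$, and let $p_a(w)$ be as in \eqref{e:p}. Put
\[ V\coloneqq O\cup\{p_a(w):a\in[d],\,w\in[K]\},\qquad
\cf\coloneqq\{e_{s,\nu,u}(v):v\in[K]^d\}\cup\bigcup_{t\ne s}\cf_t. \]
Then $|V|\le(k+1)b$ and $|\cf|\le qK^d$. Let $\phi\colon V\to[n]$ be the inclusion, and let $\phi^*\colon V\to[n]$ be the extension of $\psi_u$ given by $\phi^*(p_a(w))=\beta_a(w)$. The pairs $(W_{s,\nu,u},E)$ and $(U_{\succ u},E^u)$ are obtained by applying one and the same function to $\bbx(\cf,\phi)$ and $\bbx(\cf,\phi^*)$ respectively.

For $a\in[d]$, the sets
\[ A^-_a\coloneqq\{p_a(w):w<u_a\}\qquad\text{and}\qquad A^+_a\coloneqq\{p_a(w):w>u_a\} \]
are intervals of $V$ disjoint from $O$. Let $B^\pm_a$ be the set of points of $V$ lying strictly between $A^\pm_a$ and $c_{s_a}$, with $B^\pm_a\coloneqq\emptyset$ if $A^\pm_a=\emptyset$. By \eqref{e:incr}, these $4d$ intervals are pairwise disjoint, and $B^\pm_a\subseteq O\setminus c(s)$. The members of the families $\cf_t$ avoid every $A^\pm_a$, and the sets $e_{s,\nu,u}(v)$ avoid every $B^\pm_a$. So no member of $\cf$ meets both $A^-_a$ and $B^-_a$, or both $A^+_a$ and $B^+_a$.

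For each $a$ in turn, exchange $A^-_a$ with $B^-_a$, and exchange $B^+_a$ with $A^+_a$. These $2d$ exchanges of adjacent intervals make $p_a(1),\dots,p_a(K)$ consecutive for every $a$, and they preserve the order of $O$. They therefore transform the order induced by $\phi$ into the order induced by $\phi^*$. Every intermediate order is induced by some injection into $[n]$, and $n\ge(T+1)|V|$ by \eqref{e:room}. Applying Lemma \ref{l:swap} to each exchange, we obtain
\[ \bbx(\cf,\phi)\approx_\tau\bbx(\cf,\phi^*),\qquad\text{where }\ \tau\coloneqq8d\eta+d\sqrt{8qK^dh/T}. \]
Consequently,
\begin{equation}\label{e:step3}
(\Pi^u[U_{\succ u}],E^u)\approx_\tau(\Pi^u[W_{s,\nu,u}],E).
\end{equation}

By \eqref{e:step1}, \eqref{e:step2} and \eqref{e:step3}, we have $\rho_u\le3\eta+\delta_u+\tau$. Averaging over $u$ and using \eqref{e:avg} gives \eqref{e:replace}.
\end{proof}

\subsection{Completion of the proof of Proposition \ref{p:reduce}}

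The $q$ variables $\nu_s$ are pairwise distinct with probability at least $1-q^2/N$. Condition on any choice of distinct values for them. This does not affect the joint law of $\bbx$ and the variables $u_s,\theta_s$.

Starting from $\langle X_{c(s)}:s\in\binom{[k]}{d}\rangle$, replace the entries $X_{c(s)}$ by $\widetilde X_s$ one at a time, in any fixed order. Consider the step at which the entry indexed by $s$ is replaced, and condition further on $(u_t,\theta_t)$ for all $t\ne s$. We check that the other entries have the form required in Lemma~\ref{l:replace}, with $\nu=\nu_s$.
\begin{enumerate}
\item[$\bullet$] If $t$ has not yet been treated, then its entry is $X_{c(t)}$, and we take $\cf_t\coloneqq\{c(t)\}$.
\item[$\bullet$] If $t$ has been treated, then by \eqref{e:pred} its entry is an $\cx$-valued function of the entries of $\bbx$ indexed by $\cf_t\coloneqq\{e_{t,\nu_t,u_t}(v):v\succ u_t\}$. Every point of such a set belongs either to $c(t)$, or to a slot $S_{i,\nu_t}$ with $i\in[k]\cup\{\infty\}$. Since $\nu_t\ne\nu_s$, these sets lie in $O$ and avoid $c(s\setminus t)$.
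\end{enumerate}
The pair $(u_s,\theta_s)$ is still uniform and independent of $\bbx$. By convexity, this step changes the law of the array by at most the right-hand side of \eqref{e:replace}.

Summing over the $q$ steps and removing the conditioning, we find that the distance between the laws of $\bbx_{c([k])}$ and $\langle\widetilde X_s:s\in\binom{[k]}{d}\rangle$ is at most
\[ \frac{q^2}{N}+q\bigg((8d+3)\eta+\sqrt{\frac{qh}{K}}+d\sqrt{\frac{8qK^dh}{T}}\,\bigg). \]
Finally, $\bbx_L\approx_\eta\bbx_{c([k])}$ for every $L\in\binom{[n]}{k}$, and $1+q(8d+3)\le12dq$. This proves \eqref{e:reduce}.\qed


\section{Proofs of Theorem \ref*{t:main} and Corollary \ref*{c:main}}\label{sec4}

We first iterate Proposition \ref{p:reduce} to obtain a representation of Aldous--Hoover--Kallenberg type. We then pass to the form \eqref{e:mix} by sampling.

\subsection{An intermediate representation}

Let $\langle\xi_y:y\subseteq[k]\rangle$ be independent and uniform on $[0,1]$. For $0\le j\le k$, $s\in\binom{[k]}{j}$ and $G\subseteq[j]$, put $s_G\coloneqq\{s_a:a\in G\}$. To a Borel function $F\colon[0,1]^{\mathcal{P}([j])}\to\cx$, where $\mathcal{P}([j])$ is the power set of $[j]$, we associate the $j$-dimensional array
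\[ \bbx^F\coloneqq\Big\langle F\big((\xi_{s_G})_{G\subseteq[j]}\big):s\in\tbinom{[k]}{j}\Big\rangle. \]

\begin{thm}\label{t:ahk}
Let $d,m,k,\ee,n_0$ be as in Theorem \ref{t:main}, let $n\ge n_0$, and let $\eta\ge0$ be arbitrary. If\, $|\cx|=m$ and $\bbx$ is an $\cx$-valued, $\eta$-spreadable, $d$-dimensional random array on~$[n]$, then there is a Borel function $F\colon[0,1]^{\mathcal{P}([d])}\to\cx$ such that, for every $L\in\binom{[n]}{k}$,
\[ \bbx_L\approx_\delta\bbx^F,\qquad\text{where }\ \delta\coloneqq\frac\ee4+12dk^d\eta. \]
\end{thm}

\subsection{Numerical parameters}

Fix $d,k,\ee,\eta$, and define
\begin{equation}\label{e:par}
\gamma\coloneqq\frac{\ee}{12k^d},\qquad N\coloneqq\Big\lceil\frac{k^d}{\gamma}\Big\rceil,\qquad
K_0\coloneqq\Big\lceil\frac{k^d}{\gamma^2}\Big\rceil,\qquad\Lambda\coloneqq9K_0N.
\end{equation}
For $j\ge0$ put $\kappa_j\coloneqq2\,(j+1)!-1$. For every $j\ge1$ we have
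\begin{equation}\label{e:kappa}
\kappa_j\ge1+(j+1)\kappa_{j-1}\ge j+2.
\end{equation}

\subsection{The inductive hypothesis}

For $0\le j\le d$, let $\mathrm{P}(j)$ be the following assertion.
\medskip

\noindent\emph{Let $h$ be a positive integer, let $n\ge(\Lambda h)^{\kappa_j}$, and let $\bbx$ be an $\eta$-spreadable, $j$-dimensional random array on $[n]$ with values in a finite set $\cx$ such that $\log|\cx|\le h$. Then there is a Borel function $F\colon[0,1]^{\mathcal{P}([j])}\to\cx$ such that $\bbx_L\approx_{\delta_j}\bbx^F$ for all $L\in\binom{[n]}{k}$, where}
\[ \delta_j\coloneqq(12d\eta+3\gamma)\sum_{i=1}^j\binom ki. \]

The assertion $\mathrm{P}(0)$ holds because every finite-valued random variable has the law of a function of $\xi_\emptyset$.

\subsection{The inductive step}

Let $1\le j\le d$, assume $\mathrm{P}(j-1)$, and let $h,n,\bbx$ be as in $\mathrm{P}(j)$. Put
\[ K\coloneqq K_0h,\qquad M\coloneqq\Lambda h=9KN,\qquad T\coloneqq8j^2K^{j+1},\qquad n'\coloneqq M^{(j+1)\kappa_{j-1}}. \]

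\subsubsection{Step 1: lowering the dimension}

We verify the hypotheses of Proposition \ref{p:reduce} in dimension $j$. We have $N\ge k^2$, so $n'\ge k$ and $6j^2k\le6k^3\le(9N)^{j+1}$. Also $b=2KN+1\le M/3$. By \eqref{e:kappa},
\begin{align*}
b(n'+1)&\le Mn'\le M^{\kappa_j}\le n,\\
b(T+1)(k+1)&\le6j^2k\,MK^{j+1}\le M^{j+2}\le n.
\end{align*}
Thus \eqref{e:room} holds. Let $\cy,\bby,\Phi$ be given by the proposition. With $q=\binom kj\le k^d$, the choices in \eqref{e:par} give
\[ \frac qN\le\gamma\qquad\text{and}\qquad j\sqrt{\frac{8qK^jh}{T}}=\sqrt{\frac{qh}{K}}=\sqrt{\frac q{K_0}}\le\gamma. \]
So the error \eqref{e:Delta} is at most $\binom kj(12d\eta+3\gamma)=\delta_j-\delta_{j-1}$.

\subsubsection{Step 2: using $\mathrm{P}(j-1)$}

The integer $h'\coloneqq N(9K)^jh$ satisfies $\log|\cy|\le h'$ and
\[ \Lambda h'=MN(9K)^j\le M^{j+1}. \]
Hence $n'\ge(\Lambda h')^{\kappa_{j-1}}$, and $\mathrm{P}(j-1)$ provides a Borel function $F'\colon[0,1]^{\mathcal{P}([j-1])}\to\cy$ with $\bby_{[k]}\approx_{\delta_{j-1}}\bbx^{F'}$.

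For $z=(z_G)_{G\subseteq[j]}$ and $a\in[j]$, let $z^a$ be the restriction of $z$ to the subsets of $[j]\setminus\{a\}$, reindexed by the increasing bijection from $[j]\setminus\{a\}$ to $[j-1]$. Define
\[ F(z)\coloneqq\Phi\big(F'(z^1),\dots,F'(z^j),z_{[j]}\big). \]
The array $\bbx^{F'}$ involves only the variables $\xi_y$ with $|y|<j$, and so it is independent of $\langle\xi_s:s\in\binom{[k]}{j}\rangle$. Therefore $\bbx^F$ and the right-hand side of \eqref{e:reduce} arise by applying the same kernel to $\bbx^{F'}$ and to $\bby_{[k]}$ respectively. Their laws are at distance at most $\delta_{j-1}$. Together with Step 1, this proves $\mathrm{P}(j)$.

\subsection{Proof of Theorem \ref{t:ahk}}

Put $h\coloneqq\lceil\log m\rceil\le2\log m$. Since $N\le13k^{2d}/\ee$ and $K_0\le145k^{3d}/\ee^2$, we have $\Lambda h\le2^{16}k^{5d}\ee^{-3}\log m$. Thus $n\ge n_0\ge(\Lambda h)^{\kappa_d}$, and $\mathrm{P}(d)$ applies. Every nonempty subset of $[k]$ with at most $d$ elements is the image of a map from $[d]$ to $[k]$, so $\sum_{i=1}^d\binom ki\le k^d$. Hence $\delta_d\le12dk^d\eta+\ee/4$.\qed

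\subsection{Proof of Theorem \ref{t:main}}

Theorem \ref{t:ahk}, applied with $\eta=\eta_0$, gives $F$ such that $\bbx_L\approx_{\ee/2}\bbx^F$ for all $L\in\binom{[n]}{k}$. Let $\Omega$ be a set with $\lceil k^2/\ee\rceil$ elements. Take independent uniform variables $\zeta_w\in[0,1]$, one for each word $w$ over $\Omega$ of length at most $d$, including the empty word. Define a random function $\boldsymbol{g}\colon\Omega^d\to\cx$ by
\[ \boldsymbol{g}(w)\coloneqq F\big((\zeta_{w_G})_{G\subseteq[d]}\big), \]
where $w_G$ is the subword of $w$ in the positions belonging to $G$. Let $\omega=(\omega_1,\dots,\omega_k)$ be uniform on $\Omega^k$ and independent of the $\zeta_w$. Let $Q$ be the law of
\begin{equation}\label{e:sample}
\big\langle\boldsymbol{g}(\omega_{s_1},\dots,\omega_{s_d}):s\in\tbinom{[k]}{d}\big\rangle.
\end{equation}

If $\omega_1,\dots,\omega_k$ are distinct, then so are the words $\omega_y$ for $y\subseteq[k]$ with $|y|\le d$. Conditionally on any such $\omega$, the array \eqref{e:sample} therefore has the law of $\bbx^F$. A repetition occurs with probability at most $\binom k2/|\Omega|\le\ee/2$. Hence $\tv(P_L,Q)\le\ee$ for all $L\in\binom{[n]}{k}$.

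Conditioning on $\boldsymbol{g}$ instead, we see that $Q$ is a convex combination of the measures $Q^g$, where $g$ ranges over the functions from $\Omega^d$ to $\cx$ and $Q^g$ is the law of \eqref{e:sample} with $g$ in place of~$\boldsymbol{g}$. These measures lie in an affine space of dimension $m^{\binom kd}-1$. By Carath\'eodory's theorem, $Q=\sum_{j\in J}\lambda_jQ^{g_j}$ for some convex coefficients $\lambda_j$ and functions $g_j$, with $|J|\le m^{\binom kd}$. This is \eqref{e:mix} with $\mu_j$ uniform and $h^a_j=\mathbf{1}_{[g_j=a]}$.\qed

\subsection{Proof of Corollary \ref{c:main}}

For (i), choose step functions $\iota\colon[0,1]\to J$ and $\varpi\colon[0,1]\to\Omega$ that send Lebesgue measure to $\langle\lambda_j:j\in J\rangle$ and to the uniform measure respectively. Put
\[ f(z_0,\dots,z_d)\coloneqq g_{\iota(z_0)}\big(\varpi(z_1),\dots,\varpi(z_d)\big). \]
Then $Q_f=Q$. For (ii), put $\ee\coloneqq64n^{-\alpha}$; we may assume that $\ee\le1$. Then $2^{16}k^{5d}\ee^{-3}\log m\le n^{9\alpha}$, so $n_0\le n$ and (i) applies.\qed


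\section{Proof of Proposition \ref*{p:lower}}\label{sec5}

By Lemma \ref{l:swap}, infinite spreadable arrays have an exact exchange symmetry. We construct a finite spreadable array that violates it slightly in many independent places.

\subsection{The array}

Let $(y_1,\dots,y_n,z_1,\dots,z_n)$ be a centered Gaussian vector with
\[ \ave[y_iy_j]=\ave[z_iz_j]=\mathbf{1}_{[i=j]}\qquad\text{and}\qquad\ave[y_iz_j]=\frac{\sgn(j-i)}{n}. \]
Such a vector exists because the prescribed covariance matrix is symmetric and diagonally dominant, with positive diagonal. Put $\ell\coloneqq\lfloor\log_4m\rfloor$, and take independent copies $(y^{x,r},z^{x,r})$ of this vector for $x\in\binom{[n]}{d-1}$ and $r\in[\ell]$. For $s\in\binom{[n]}{d}$, write $x=s\setminus\{s_d\}$ and define
\[ X_s\coloneqq\big(\sgn y^{x,r}_{s_d},\ \sgn z^{x,r}_{s_d}\big)_{r\in[\ell]}\in\{-1,1\}^{2\ell}. \]
The covariances of the Gaussian variables involved are preserved by increasing relabelings of the indices, so $\bbx$ is spreadable. Identify $\{-1,1\}^{2\ell}$ with a subset of $\cx$. Let $\alpha_r,\beta_r\colon\cx\to\{-1,1\}$ be any extensions of the two coordinate functions with index $r$.

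\subsection{The test function}

Put $R\coloneqq\min\{n^2,\binom{k-2}{d-1}\ell\}$, and choose $\mathcal{R}\subseteq\binom{[k-2]}{d-1}\times[\ell]$ with $|\mathcal{R}|=R$. For $\mathbf{a}=(a_s)\in\cx^{\binom{[k]}{d}}$ define
\begin{align*}
S(\mathbf{a})&\coloneqq\sum_{(x,r)\in\mathcal{R}}\alpha_r(a_{x\cup\{k-1\}})\,\beta_r(a_{x\cup\{k\}}),\\
S'(\mathbf{a})&\coloneqq\sum_{(x,r)\in\mathcal{R}}\alpha_r(a_{x\cup\{k\}})\,\beta_r(a_{x\cup\{k-1\}}).
\end{align*}
Let $\theta\coloneqq\arctan(R^{-1/2})$ and $\Xi\coloneqq\sin(\theta S)-\sin(\theta S')$.

Let $Q$ be as in the proposition. No index set appearing in $S$ contains both $k-1$ and $k$. Apply Lemma \ref{l:swap} to long initial subarrays of the infinite array, with $\eta=0$, $V=[k]$, $A=\{k-1\}$ and $B=\{k\}$, and let $T\to\infty$. We find that $S$ and $S'$ have the same law under $Q$. Hence $\int\Xi\,dQ=0$.

Two jointly Gaussian standard variables with correlation $\varrho$ have signs with correlation $\frac2\pi\arcsin\varrho$. So under $P_{[k]}$, each of $S$ and $-S'$ is a sum of $R$ independent signs with mean
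\[ \mu\coloneqq\frac2\pi\arcsin\frac1n\in\Big[\frac{2}{\pi n},\frac1n\Big]. \]
Thus $\ave[\mathrm{e}^{\mathrm{i}\theta S}]=(\cos\theta+\mathrm{i}\mu\sin\theta)^R$. The modulus of this number is at least $(1+1/R)^{-R/2}\ge\mathrm{e}^{-1/2}$. Its argument is $R\arctan(\mu/\sqrt R)$, which lies between $\frac\pi4\mu\sqrt R$ and $\mu\sqrt R\le1$. Since $\sin t\ge2t/\pi$ on $[0,1]$, we obtain
\[ \int\Xi\,dP_{[k]}=2\,\ave[\sin(\theta S)]\ge\frac{\mu\sqrt R}{\sqrt{\mathrm{e}}}\ge\frac{2\sqrt R}{\pi\sqrt{\mathrm{e}}\,n}. \]
The function $\Xi$ takes values in $[-2,2]$. Therefore
\[ \tv(P_{[k]},Q)\ge\frac14\bigg|\int\Xi\,dP_{[k]}-\int\Xi\,dQ\bigg|\ge\frac{\sqrt R}{2\pi\sqrt{\mathrm{e}}\,n}\ge\frac{\sqrt R}{11n}, \]
which is the required bound.\qed


\end{document}
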